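\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rmk}[theo]{Remark}
\newtheorem{setting}[theo]{Setting}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathrm X}
\newcommand{\sfd}{\mathsf d}
\newcommand{\m}{\mathfrak m}
\newcommand{\Fl}{\mathsf S}
\newcommand{\Pt}{\mathcal P_2(\X)}
\newcommand{\E}{\mathcal E}
\newcommand{\J}{\mathcal J}
\newcommand{\D}{\mathcal D}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\lip}{\operatorname{lip}}
\newcommand{\Hess}{\operatorname{Hess}}
\renewcommand{\d}{\mathrm d}

\begin{document}

\title{The Brenier--McCann theorem in infinite-dimensional $\RCD$ spaces}
\author{Claude}
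\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study optimal transport on $\RCD(K,\infty)$ spaces when only the source is absolutely continuous. We construct such a space, and a source with bounded density, for which no optimal map exists. On the other hand, an optimal map exists and is unique if the entropy needed to approximate the target at precision $h$ satisfies an Osgood condition, for instance if it is $O(\log(1/h))$. The same condition prevents geodesics from branching. Uniqueness can already fail for growth slightly above $\log^2(1/h)$.
\end{abstract}

\noindent MSC [2020] 49Q22, 53C23, 30L99.\\
Keywords: optimal maps, $\RCD$ spaces, heat flow, gradient flows, Osgood condition

\tableofcontents

\section{Introduction}

Brenier \cite{Bre} showed that the quadratic transport problem in $\R^n$ has a unique optimal plan, induced by a map, whenever the source is absolutely continuous. Nothing is required of the target. McCann \cite{McC} extended this to Riemannian manifolds. With the synthetic theory of Ricci curvature came the question of whether the theorem survives on the $\RCD(K,\infty)$ spaces $(\X,\sfd,\m)$ of \cite{AGS2,AGMR}.

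Two partial answers are known. Rajala and Sturm \cite{RS}, building on Gigli \cite{Gig}, proved it when \emph{both} marginals are absolutely continuous. Gigli, Rajala and Sturm \cite{GRS} allowed any target, but under a \emph{finite dimension bound}. The extensions in \cite{CM,Kell} replace that bound by a quantitative non-degeneracy of $\m$ along contractions to a point. In all three works the extra hypothesis keeps the interpolating measures absolutely continuous. Without it, they can become singular immediately, as happens for a Gaussian on a Hilbert space transported to a Dirac mass. To our knowledge, the problem with an arbitrary target on a general $\RCD(K,\infty)$ space has remained open. Deng's theorem that geodesics do not branch \cite{Deng} also requires a dimension bound.

\bigskip

We measure the singularity of $\nu\in\Pt$ by its \emph{entropy profile}
\begin{equation}\label{eq:profile}
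\E_\nu(h):=1+\inf\Big\{\int\rho\log^+\!\rho\,\d\m\ :\ \rho\m\in\Pt,\ W_2(\rho\m,\nu)\le h\Big\}.
\end{equation}
A non-increasing function $\E:(0,1]\to[1,\infty)$ is called \emph{Osgood} if
\begin{equation}\label{eq:osgood}
\int_0^1\frac{\d h}{h\,\E(h)}=+\infty .
\end{equation}
Measures of finite entropy have bounded profiles. On an $\RCD(K,N)$ space, measures with bounded support have profiles $O(\log(1/h))$. Both kinds are Osgood.

Our first result is an \textbf{Osgood criterion for optimal maps and non-branching (Theorems \ref{t:brenier} and \ref{t:nonbr})}. On every $\RCD(K,\infty)$ space, the Brenier--McCann theorem holds if the source is absolutely continuous and the target has an Osgood profile. The same condition at the endpoints excludes branching. This recovers the existence and uniqueness of optimal maps in \cite{RS,GRS}, as well as Deng's non-branching theorem. It also covers all doubling $\RCD(K,\infty)$ spaces, and singular targets on spaces of infinite dimension.

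Our second result is that \textbf{the theorem is false in general (Theorem \ref{t:counter})}. We construct an $\RCD(-1,\infty)$ space and a source with bounded density for which the unique optimal plan is not induced by a map. In the same space, uniqueness fails for a two-point target whose profile is $O(\log^{2+\delta}(1/h))$ for every $\delta>0$. The criterion is therefore sharp up to the power of the logarithm. We do not determine the critical power, which lies in $[1,2]$.

The starting point is a construction of Monsaingeon, Tamanini and Vorotnikov \cite{MTV}, with precursors in \cite{EMR,BM}. They regularize a curve by applying a gradient flow to each of its points for a variable time, and they control the resulting action by the entropy of the endpoints. Their purpose was to produce recovery sequences for the Schr\"odinger problem. We apply the construction to two competing geodesics at once, and we compare the regularized curves at all scales.

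\begin{rmk}\rm
Several other ingredients have a history. Comparing two geodesics through their mixture is the idea of \cite{Gig,RS}. Heat-flow estimates of the excess along a geodesic appear in \cite{CN,Deng}. Proposition~\ref{p:two} is a quantitative renormalization property in the sense of \cite{DL,AT}, and averaging over logarithmically many scales is familiar from \cite{CDL,BJ}. The counterexample combines the branching of $C^1$ Riemannian metrics \cite{HW}, the dead-core phenomenon \cite{Vaz}, and the use of extra dimensions to compensate negative curvature, as in \cite{PW}. Spaces satisfying a curvature-dimension condition, but not an $\RCD$ one, were already known to behave badly for optimal maps \cite{Mag}.
\end{rmk}

\paragraph{Structure of the paper.}
Section~\ref{s:heur} explains the argument formally. Section~\ref{s:est} proves the two basic estimates, and Section~\ref{s:uni} derives the positive results. Section~\ref{s:counter} constructs the counterexample and is independent of Sections~\ref{s:est} and~\ref{s:uni}, apart from Lemma~\ref{l:profile}. Section~\ref{s:ex} gives examples.

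\section{Heuristics}\label{s:heur}

This section is formal and is not used in the proofs. Let $\mu^1_t,\mu^2_t$ be Wasserstein geodesics driven by the same Kantorovich potential $\varphi_t$. Suppose that they agree at time $s>0$ and differ at a later time $b<1$. Let $\rho^i_t$ be the density obtained by running the heat flow from $\mu^i_t$ for time $\eps t$, and let $v^i_t$ be the velocity of this new curve.

The estimate of \cite{MTV} shows that the regularization costs an action of order $\eps\E$, where $\E$ is the entropy of the endpoints at a precision polynomial in $\eps$. An almost minimizing curve almost follows the potential, so
\[
\int_s^b G\,\d t\lesssim\eps\,\E,\qquad G:=\sum_i\int|v^i_t-\nabla\varphi_t|^2\rho^i_t\,\d\m .
\]
The bounded quantity $\J=\int(\rho^1-\rho^2)^2/(\rho^1+\rho^2)\,\d\m$ is conserved when both densities are carried by the same vector field. In our situation one finds $|\partial_t\J|\lesssim\sqrt{G\D}$, where $\D$ is the rate at which the heat flow dissipates $\J$. Since $\J$ must increase by a definite amount between $s$ and $b$,
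\[
\frac1{\eps\,\E}\lesssim\int_s^b\D\,\d t .
\]
The right-hand side is integrable in $\eps$, because the total dissipation is at most $\sup\J$. This contradicts \eqref{eq:osgood}. The case $s=0$ is the one needed for optimal maps, and it requires a finer estimate near $t=0$.

\section{Estimates in $\RCD$ spaces}\label{s:est}

\subsection{Preliminaries and setting}

\begin{setting}\label{setting}
$(\X,\sfd)$ is complete and separable, $\m$ is a Borel measure with full support that is finite on bounded sets, and $(\X,\sfd,\m)$ is an $\RCD(K,\infty)$ space. Without loss of generality $K\le0$.
\end{setting}

This setting is in force in Sections \ref{s:est} and \ref{s:uni}. We use the following standard facts, for which we refer to \cite{AGS1,AGS2,AGMR} unless another source is given.

\begin{itemize}
\item The space $W^{1,2}$ is Hilbert. Each $f\in W^{1,2}$ is the $L^2$-limit of Lipschitz functions $f_j$ whose slopes $\lip f_j$ converge to $|\nabla f|$ in $L^2$.

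\item The entropy $\Ent(\rho\m)=\int\rho\log\rho\,\d\m$ is lower semicontinuous on $\Pt$ and bounded below on bounded sets. It has an $\mathrm{EVI}_K$ gradient flow $\Fl_h$ starting from every point, and $\Fl_h$ is $e^{-Kh}$-Lipschitz. On densities, $\Fl_h$ is the linear heat semigroup, which preserves upper bounds.

\item If $0<h\le1$, $\Fl_h\mu=\rho\m$ and $\Fl_h\mu'=\rho'\m$, then \cite{LS}
\begin{equation}\label{eq:hell}
\int\big(\sqrt\rho-\sqrt{\rho'}\big)^2\d\m\le\frac{C_K}h\,W_2^2(\mu,\mu').
\end{equation}

\item $\Pt$ is a length space. Measures with bounded density and bounded support are dense in it. Any two of them are joined by a geodesic with uniformly bounded densities; see also \cite{Raj}.

\item We call \emph{potential} a Lipschitz function $\varphi\ge0$ with bounded support. Set $\varphi_0=\varphi$ and $\varphi_t(y)=\inf_x\{\varphi(x)+\sfd^2(x,y)/2t\}$. Then $0\le\varphi_t\le\varphi$, the map $(t,y)\mapsto\varphi_t(y)$ is Lipschitz, and $\partial_t\varphi_t+\frac12|\nabla\varphi_t|^2\le0$ almost everywhere. Writing $\Phi_t(\sigma)=\int\varphi_t\,\d\sigma$, we have
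\begin{equation}\label{eq:dual}
\Phi_b(\sigma')-\Phi_a(\sigma)\le\frac{W_2^2(\sigma,\sigma')}{2(b-a)},\qquad 0\le a<b\le1 .
\end{equation}
A potential is \emph{optimal} for $(\sigma,\sigma')$ if equality holds with $a=0$, $b=1$. Measures with bounded supports have an optimal potential: truncate a Kantorovich potential from below and add a constant.
\end{itemize}

\begin{lem}\label{l:profile}
Let $\nu,\nu'\in\Pt$.
\begin{enumerate}
\item[(i)] If $\nu'\le C\nu$, then $\E_{\nu'}(\sqrt C\,h)\le C\,\E_\nu(h)$.
\item[(ii)] If $0<v\le1$ and $\m(B_h(x))\ge v$ for $\nu$-a.e.\ $x$, then $\E_\nu(h)\le1+\log(1/v)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\rho$ be a competitor for $\E_\nu(h)$. Multiply an optimal coupling of $\nu$ and $\rho\m$ by $\d\nu'/\d\nu$. This couples $\nu'$ with some $\rho'\m$, where $\rho'\le C\rho$, at cost at most $Ch^2$. Moreover $\int\rho'\log^+\rho'\le\log C+C\int\rho\log^+\rho$, and $1+\log C\le C$.

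(ii) Average the normalized restrictions of $\m$ to the balls $B_h(x)$ with respect to $\nu$. The resulting measure has density at most $1/v$ and lies within $h$ of $\nu$.
\end{proof}

The next statement is what we take from \cite{MTV}. We write $\mathcal A(\gamma)=\frac12\int_0^1|\dot\gamma_t|^2\d t$.

\begin{prop}[\cite{MTV}]\label{p:mtv}
Let $\gamma\in AC^2([0,1],\Pt)$ have endpoints of finite entropy. For $\eps>0$ and $\tau\in(0,1)$ set
\[
h(t)=\eps\min\Big\{t,\frac{\tau(1-t)}{1-\tau}\Big\},\qquad\tilde\gamma_t=\Fl_{h(t)}\gamma_t .
\]
Then $\tilde\gamma\in AC^2([0,1],\Pt)$ and
\begin{equation}\label{eq:mtv}
\mathcal A(\tilde\gamma)\le e^{-2K\eps\tau}\mathcal A(\gamma)+\eps\big(\Ent\gamma_0-\Ent\tilde\gamma_\tau\big)+\frac{\eps\tau}{1-\tau}\big(\Ent\gamma_1-\Ent\tilde\gamma_\tau\big).
\end{equation}
\end{prop}

\begin{proof}
By \cite[Proposition 3.11]{MTV}, after discarding a non-negative term,
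\[
\tfrac12|\dot{\tilde\gamma}_t|^2+h'(t)\tfrac{\d}{\d t}\Ent\tilde\gamma_t\le\tfrac12e^{-2Kh(t)}|\dot\gamma_t|^2\qquad\text{for a.e.\ }t.
\]
By \cite[Lemmas 3.8 and 3.10]{MTV}, both $\tilde\gamma_t$ and $\Ent\tilde\gamma_t$ are continuous on $[0,1]$ and locally absolutely continuous on $(0,1)$. Integrate on $(0,\tau)$ and on $(\tau,1)$.
\end{proof}

\subsection{The excess of a regularized curve}

Given a potential, the \emph{excess} of an absolutely continuous curve $\sigma$ on $[a,b]$ is
\[
\Exc(\sigma;a,b):=\frac12\int_a^b|\dot\sigma_t|^2\d t-\Phi_b(\sigma_b)+\Phi_a(\sigma_a).
\]
It is additive over intervals, and it is non-negative by \eqref{eq:dual}.

\begin{lem}\label{l:excess}
Let $\varphi$ be optimal for $(\mu_0,\mu_1)$, let $w=W_2(\mu_0,\mu_1)$, and let $b\in(0,1)$. There are $C,\eps_0>0$ with the following property. Let $0<\eps\le\eps_0$, let $\gamma:[0,1]\to\Pt$ be $(w+\eps^3)$-Lipschitz, and let $\bar\mu_0,\bar\mu_1$ have finite entropy. Assume that
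\[
W_2(\gamma_j,\mu_j)\le\eps^3,\qquad W_2(\bar\mu_j,\mu_j)\le\eps^3\qquad(j=0,1).
\]
Then $\sigma_t=\Fl_{\eps t}\gamma_t$ satisfies, for every $\tau\in[\eps^2,b]$, both $\Ent\sigma_\tau\ge-C$ and
\begin{equation}\label{eq:excess}
\Exc(\sigma;\eps^2,\tau)\le\eps\big(\Ent\bar\mu_0-\Ent\sigma_\tau\big)+C\eps\tau\big(1+(\Ent\bar\mu_1)^+\big).
\end{equation}
\end{lem}

\begin{proof}
The measures $\sigma_\tau$ lie in a fixed bounded set, which gives the first claim. Put $r=\eps^3$. Then $r\le\eps\tau$, and $b\le1-r$ if $\eps_0$ is small. Since $W_2(\bar\mu_0,\gamma_r)\le(w+3)r$, we may replace $\gamma$ on $[0,r]$ by a curve from $\bar\mu_0$ to $\gamma_r$ with speed at most $w+4$. Do the same on $[1-r,1]$, ending at $\bar\mu_1$. The new curve $\hat\gamma$ satisfies
\[
\mathcal A(\hat\gamma)\le\tfrac12w^2+Cr,\qquad\Phi_1(\bar\mu_1)-\Phi_0(\bar\mu_0)\ge\tfrac12w^2-Cr .
\]
Apply Proposition~\ref{p:mtv} to $\hat\gamma$. The regularized curve agrees with $\sigma$ on $[\eps^2,\tau]$. By \eqref{eq:mtv}, its excess on $[0,1]$ is at most the right-hand side of \eqref{eq:excess}. The same is then true of its excess on any subinterval.
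\end{proof}

\subsection{A computation with two curves}

Call an absolutely continuous curve $\sigma_t=\rho_t\m$, $t\in[a,b]\subset(0,1)$, \emph{regular} if the $\rho_t$ are uniformly bounded, belong to $W^{1,2}$, and form an absolutely continuous curve in $L^2(\m)$.

If $\gamma$ is Lipschitz with uniformly bounded densities and $0<\eps\le1$, then $\sigma_t=\Fl_{\eps t}\gamma_t$ is regular on $[a,b]$. Indeed, write $\sigma_t=\Fl_{h}(\Fl_{\eps t-h}\gamma_t)$ with $h=\eps a/2$. The inner curve is absolutely continuous by \cite[Lemma 3.8]{MTV}. By \eqref{eq:hell}, $\sqrt{\rho_t}$ is absolutely continuous in $L^2$, and so is $\rho_t$ because it is bounded.

\begin{lem}\label{l:velocity}
Let $\sigma$ be regular on $[a,b]$ and let $\varphi$ be a potential. There is $g\ge0$ such that $\int_{a'}^{b'}g\,\d t\le2\Exc(\sigma;a',b')$ on every subinterval and, for a.e.\ $t$ and all $f\in W^{1,2}$,
\begin{equation}\label{eq:velocity}
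\Big|\int f\dot\rho_t\,\d\m-\int\langle\nabla f,\nabla\varphi_t\rangle\rho_t\,\d\m\Big|^2\le g(t)\int|\nabla f|^2\rho_t\,\d\m .
\end{equation}
\end{lem}

\begin{proof}
Fix $t$ at which the metric speed and the $L^2$-derivative $\dot\rho_t$ exist. Let $\psi\in L^2$ be Lipschitz. Integrate $\psi(y)-\psi(x)$ against an optimal coupling of $\sigma_t$ and $\sigma_{t'}$, apply Cauchy--Schwarz, and let $t'\to t$. This gives $|\int\psi\dot\rho_t\,\d\m|\le|\dot\sigma_t|\,\|\lip\psi\|_{L^2(\sigma_t)}$. Since $\rho_t$ is bounded, approximation yields
\[
Q(\psi):=|\dot\sigma_t|^2-2\int\psi\dot\rho_t\,\d\m+\int|\nabla\psi|^2\rho_t\,\d\m\ge0\qquad\text{for all }\psi\in W^{1,2}.
\]
Set $g(t)=Q(\varphi_t)$. The polynomial $\lambda\mapsto Q(\varphi_t+\lambda f)$ is non-negative, and the sign of its discriminant gives \eqref{eq:velocity}. Finally, $\varphi_t$ is Lipschitz in time with values in $L^2$, so
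\[
\frac{\d}{\d t}\Phi_t(\sigma_t)\le\int\varphi_t\dot\rho_t\,\d\m-\frac12\int|\nabla\varphi_t|^2\rho_t\,\d\m=\frac{|\dot\sigma_t|^2-g(t)}2 .
\]
Integration gives the bound on $g$.
\end{proof}

Fix $\eta\in(0,1]$. For bounded probability densities $\rho^1,\rho^2$ define
\[
\Sigma=\rho^1+\rho^2+2\eta,\qquad\xi=\frac{\rho^1-\rho^2}\Sigma,\qquad\J=\int\Sigma\,\xi^2\,\d\m,\qquad\D=2\int\Sigma\,|\nabla\xi|^2\d\m,
\]
where $\D$ is defined when $\rho^i\in W^{1,2}$. We have $0\le\J\le2$. For bounded $\psi\in L^2$,
\begin{equation}\label{eq:Jbounds}
\Big|\int\psi(\rho^1-\rho^2)\,\d\m\Big|^2\le2\big(\|\psi\|_\infty^2+\|\psi\|_2^2\big)\J,\qquad\J\le2\int\big(\sqrt{\rho^1}-\sqrt{\rho^2}\big)^2\d\m .
\end{equation}

\begin{prop}\label{p:two}
\begin{enumerate}
\item[(i)] If both densities evolve by the heat flow, then $\frac{\d}{\d h}\J=-\D$ for $h>0$.
\item[(ii)] Let $\sigma^1,\sigma^2$ be regular curves, and let $g_1,g_2$ be given by Lemma~\ref{l:velocity} for the same potential. Then $\J$ is absolutely continuous along the pair, and
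\begin{equation}\label{eq:two}
\Big|\frac{\d\J}{\d t}\Big|\le2\sqrt{G\D}\quad\text{a.e.},\qquad G:=g_1+g_2+2\eta\|\nabla\varphi_t\|_{L^2(\m)}^2 .
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
The partial derivatives of $\Sigma\xi^2$ with respect to $\rho^1$ and $\rho^2$ are $f_1=2\xi-\xi^2$ and $f_2=-2\xi-\xi^2$. They are Lipschitz functions of $(\rho^1,\rho^2)$ vanishing at the origin. Hence the chain rule $\dot\J=\sum_i\int f_i\dot\rho^i\,\d\m$ holds along absolutely continuous curves in $L^2$, and $f_i\in W^{1,2}$ when $\rho^1,\rho^2\in W^{1,2}$. Put $a_i=\rho^i+\eta$, so that $a_1=\Sigma(1+\xi)/2$ and $a_2=\Sigma(1-\xi)/2$. Since $\nabla f_1=2(1-\xi)\nabla\xi$ and $\nabla f_2=-2(1+\xi)\nabla\xi$,
\[
\sum_i\langle\nabla f_i,\nabla\rho^i\rangle=2\Sigma|\nabla\xi|^2,\qquad\sum_ia_i\nabla f_i=0,\qquad\sum_ia_i|\nabla f_i|^2=4\Sigma(1-\xi^2)|\nabla\xi|^2 .
\]
The first identity proves (i). The third one and \eqref{eq:velocity} give
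\[
\Big|\dot\J-\sum_i\int\langle\nabla f_i,\nabla\varphi_t\rangle\rho^i\,\d\m\Big|\le\sqrt{2\D(g_1+g_2)} .
\]
By the second identity, $\sum_i\rho^i\nabla f_i=4\eta\,\xi\nabla\xi$. As $\D\ge4\eta\|\nabla\xi\|_2^2$, the sum of integrals above is at most $2\sqrt{\eta\D}\,\|\nabla\varphi_t\|_2$ in absolute value. Adding the two bounds gives \eqref{eq:two}.
\end{proof}

\section{Uniqueness and non-branching}\label{s:uni}

\subsection{The Osgood criterion}

An $\RCD(K,\infty)$ space is not assumed to be geodesic, so we prescribe only finitely many points of each interpolation.

\begin{theo}\label{t:core}
Let $\mu_0,\mu^1_1,\mu^2_1\in\Pt$ have bounded supports, and set $w_i=W_2(\mu_0,\mu^i_1)$. Assume that $\E:=\E_{\mu_0}+\E_{\mu_1^1}+\E_{\mu_1^2}$ is Osgood and that
\begin{equation}\label{eq:mix}
W_2^2\big(\mu_0,\tfrac12(\mu^1_1+\mu^2_1)\big)=\tfrac12(w_1^2+w_2^2).
\end{equation}
Let $0\le s<T\le1$. Let $\mu^i_t\in\Pt$ be given for $t\in\{0,s,T,1\}$, with $\mu^i_0=\mu_0$ and $W_2(\mu^i_t,\mu^i_{t'})=|t-t'|w_i$. Assume $\mu^1_s=\mu^2_s$, and if $s=0$ assume also $\Ent\mu_0<\infty$. Then $\mu^1_T=\mu^2_T$.
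\end{theo}

\begin{proof}
Let $\varphi$ be optimal for the pair on the left of \eqref{eq:mix}. By \eqref{eq:dual} and \eqref{eq:mix}, it is optimal for both pairs $(\mu_0,\mu_1^i)$. Suppose $\mu^1_T\ne\mu^2_T$, and choose a Lipschitz $\psi$ with bounded support such that $\int\psi\,\d(\mu^1_T-\mu^2_T)=1$.

\smallskip\noindent\textbf{Regularization.}
Let $\eta>0$ be small. Approximate the given measures by measures with bounded density and support, and join these by geodesics with bounded densities. This gives $(w_i+\eta)$-Lipschitz curves $\gamma^i$, with uniformly bounded densities, such that $W_2(\gamma^i_t,\mu^i_t)\le\eta$ for $t\in\{0,s,T,1\}$. The density bound depends on $\eta$, but it enters no estimate. For $\eps\in[\eta^{1/3},\eps_0]$ set
\[
\sigma^i_t=\Fl_{\eps t}\gamma^i_t ,
\]
and let $\J(t,\eps)$, $\D(t,\eps)$, $G(t,\eps)$ be the corresponding quantities of Proposition~\ref{p:two}. All constants below, including $\eps_0$, are independent of $\eta$ and $\eps$. By Proposition~\ref{p:two}(i),
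\begin{equation}\label{eq:budget}
\int_{\eta^{1/3}}^{\eps_0}\D(t,\eps)\,\d\eps\le\frac2t\qquad\text{for }t\in(0,1).
\end{equation}

For $t\le T$, contractivity gives
\[
W_2(\sigma^i_t,\mu^i_T)\le C(T-t+\eps^3)+W_2(\Fl_{\eps t}\mu^i_T,\mu^i_T).
\]
We can therefore fix $b\in(s,T)$ close to $T$, and $\eps_0$ small, so that $\int\psi\,\d(\sigma^1_b-\sigma^2_b)\ge\frac12$. By \eqref{eq:Jbounds}, $\J(b,\eps)\ge2c$ for some $c>0$ depending only on $\psi$.

Put $t_0=s$ if $s>0$, and $t_0=\eps^2$ if $s=0$. In both cases, for small $\eps_0$, we have $\eps^2\le t_0<b$ and $W_2(\gamma^1_{t_0},\gamma^2_{t_0})\le C\eps^2$. Then \eqref{eq:hell} and \eqref{eq:Jbounds} give $\J(t_0,\eps)\le C\eps\le c$. Hence, by \eqref{eq:two},
\begin{equation}\label{eq:jump}
c\le2\int_{t_0}^b\sqrt{G\D}\,\d t .
\end{equation}

Write $\mathsf E=\E(\eps^3)$. Choose $\bar\mu_0$ and $\bar\mu^i_1$ within distance $\eps^3$ of $\mu_0$ and $\mu^i_1$, with entropy at most $\mathsf E$. If $s=0$, take $\bar\mu_0=\mu_0$. Lemmas~\ref{l:excess} and~\ref{l:velocity} give
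\begin{equation}\label{eq:G}
\frac1\eps\int_{t_0}^\tau G\,\d t\le2\sum_i\big(\Ent\bar\mu_0-\Ent\sigma^i_\tau\big)+C\tau\mathsf E,\qquad\tau\in[t_0,b].
\end{equation}
We shall bound
\[
\mathcal O_\eta:=\int_{\eta^{1/3}}^{\eps_0}\frac{\d\eps}{\eps\,\E(\eps^3)}=\frac13\int_\eta^{\eps_0^3}\frac{\d h}{h\,\E(h)}
\]
independently of $\eta$. This will contradict \eqref{eq:osgood}.

\smallskip\noindent\textbf{The case $s>0$.}
By \eqref{eq:G}, $\int_s^bG\,\d t\le C\eps\mathsf E$. Cauchy--Schwarz in \eqref{eq:jump} then gives
\[
\frac1{\eps\mathsf E}\le C\int_s^b\D\,\d t .
\]
Integrating in $\eps$ and using \eqref{eq:budget}, we obtain $\mathcal O_\eta\le C\log(b/s)$.

\smallskip\noindent\textbf{The case $s=0$.}
For $\tau\ge\eps^2$ we have
\[
W_2(\sigma^i_\tau,\mu_0)\le C\tau+\sup_{h\le\tau}W_2(\Fl_h\mu_0,\mu_0),
\]
and the right-hand side tends to $0$ with $\tau$. The entropy is lower semicontinuous at $\mu_0$, and $\Ent\sigma^i_\tau\ge-C$. So \eqref{eq:G} shows that for every $\beta>0$ there is $C_\beta$ with
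\begin{equation}\label{eq:Gloc}
\frac1\eps\int_{t_0}^\tau G\,\d t\le\beta+C_\beta\,\tau\mathsf E,\qquad\tau\in[t_0,b].
\end{equation}
Choose
\[
\delta=\frac c{16},\qquad\beta=\frac{c\delta}4,\qquad M=\frac{8C_\beta}c,\qquad A(t)=\delta+M\mathsf E\sqrt t .
\]
Since $1/A$ is decreasing, an integration by parts and \eqref{eq:Gloc} give
\[
\int_{t_0}^b\frac G{\eps A}\,\d t\le\frac\beta{A(t_0)}+C_\beta\mathsf E\int_0^b\frac{\d t}{A(t)}\le\frac\beta\delta+\frac{2C_\beta}M=\frac c2 .
\]
Insert $2\sqrt{G\D}\le G/(\eps A)+\eps A\D$ in \eqref{eq:jump}, and divide by $\eps\mathsf E$:
\[
\frac c{2\eps\,\E(\eps^3)}\le\int_{\eps^2}^b\Big(\frac\delta{\E(\eps^3)}+M\sqrt t\Big)\D(t,\eps)\,\d t .
\]
For $t\ge\eps^2$ we have $\E(\eps^3)\ge\E(t^{3/2})$. Integrating in $\eps$ and using \eqref{eq:budget},
\[
\frac c2\,\mathcal O_\eta\le2\delta\int_{\eta^{2/3}}^1\frac{\d t}{t\,\E(t^{3/2})}+4M\le4\delta\Big(\mathcal O_\eta+\log\frac1{\eps_0}\Big)+4M .
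\]
Since $4\delta=c/4$, this bounds $\mathcal O_\eta$.
\end{proof}

\subsection{Optimal maps and geodesics}

An \emph{optimal dynamical plan} is a probability measure on constant-speed geodesics $[0,1]\to\X$ whose endpoint coupling is optimal.

\begin{theo}\label{t:brenier}
In Setting~\ref{setting}, let $\mu,\nu\in\Pt$ with $\mu\ll\m$. Suppose that $\nu$ is concentrated on an increasing union of Borel sets $Y_k$, and that each normalized restriction $\nu_k$ of $\nu$ to $Y_k$ has an Osgood profile. Then there is exactly one optimal coupling of $\mu$ and $\nu$, and it is induced by a map. Moreover, there is at most one optimal dynamical plan, and any such plan is induced by a map.
\end{theo}

\begin{proof}
Optimal couplings exist and form a convex set, so it suffices to show that each is induced by a map. Suppose that an optimal $\pi=\mu(\d x)\pi_x$ is not. By separability, there are $k$, $\theta>0$, disjoint bounded Borel sets $B^1,B^2\subset Y_k$, and a bounded Borel set $A$ with $\mu(A)>0$, such that on $A$ the density of $\mu$ is bounded and $\pi_x(B^i)\ge\theta$. Put
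\[
\mu_0=\frac{\mu|_A}{\mu(A)},\qquad\pi^i=\mu_0(\d x)\,\frac{\pi_x|_{B^i}}{\pi_x(B^i)},
\]
and let $\mu^i_1$ be the second marginal of $\pi^i$. The couplings $\pi^1$, $\pi^2$ and their average are bounded by a multiple of $\pi$. They are therefore optimal, which gives \eqref{eq:mix}. The profile of $\mu_0$ is bounded and $\mu^i_1\le C\nu_k$, so the sum of the three profiles is Osgood by Lemma~\ref{l:profile}(i). Theorem~\ref{t:core} with $s=0$, $T=1$ gives $\mu^1_1=\mu^2_1$. This is impossible because $B^1\cap B^2=\emptyset$.

If an optimal dynamical plan is not induced by a map, there is a rational $T\in(0,1]$ such that the position at time $T$ is not a function of the starting point. Restrict as above to the geodesics that lie in $B^i$ at time $T$ and end in a fixed bounded subset of $Y_k$, where $B^1,B^2$ are now disjoint balls. Theorem~\ref{t:core}, with this $T$, again gives a contradiction. Uniqueness follows by averaging.
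\end{proof}

\begin{theo}\label{t:nonbr}
In Setting~\ref{setting}, let $x^1,x^2:[0,1]\to\X$ be geodesics that agree on $[0,s]$ for some $s\in(0,1)$. Let $v(h)$ be the smallest of $1$ and the masses of the balls of radius $h$ around $x^1_0$, $x^1_1$ and $x^2_1$. If $1+\log(1/v)$ is Osgood, then $x^1=x^2$.
\end{theo}

\begin{proof}
Apply Theorem~\ref{t:core} to $\mu^i_t=\delta_{x^i_t}$, for each $T\in(s,1]$. Condition \eqref{eq:mix} is automatic, and the profiles are controlled by Lemma~\ref{l:profile}(ii).
\end{proof}

\section{A counterexample}\label{s:counter}

\begin{theo}\label{t:counter}
There are an $\RCD(-1,\infty)$ space $(\X,\sfd,\m)$, with $\m$ a probability measure of full support, and a bounded Borel set $A$ with $\m(A)>0$, such that $\mu=\m|_A/\m(A)$ has the following properties.
\begin{enumerate}
\item[(i)] For some $\nu$ with bounded support, the optimal coupling of $\mu$ and $\nu$ is unique and is not induced by a map.
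\item[(ii)] There are two points $o_+\neq o_-$ such that $\sfd(\cdot,o_+)=\sfd(\cdot,o_-)$ on $A$ and, for small $h$,
\begin{equation}\label{eq:mass}
\log\frac1{\m(B_h(o_\pm))}\le C\Big(\log\frac1h\Big)^2\Big(\log\log\frac1h\Big)^6 .
\end{equation}
In particular, every coupling of $\mu$ and $\frac12(\delta_{o_+}+\delta_{o_-})$ is optimal.
\end{enumerate}
\end{theo}

By Lemma~\ref{l:profile}(ii), the bound \eqref{eq:mass} also holds for the profile of the target in (ii).

The space is a circle bundle over a Gaussian Hilbert space, symmetric with respect to a hyperplane that we call the mirror. Far from the bulk of the measure, geodesics are attracted to the mirror strongly enough to reach it. They can then leave it on either side.

\subsection{The space}

Put
\[
\alpha(a)=\frac{a^2}{1+a^2},\qquad\chi(b)=\frac{b^2}{(1+b^2)^2}.
\]
Then $\alpha''\le2$, $b\alpha'(b)=2\chi(b)$ and $b\chi'(b)\ge-2\chi(b)$. Choose a countable family $\mathcal F\subset C_c^\infty((0,1))$ containing $0$, whose span is $C^1$-dense in $C_c^\infty((0,1))$. After rescaling its elements, we may require
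\[
0\le\psi\le\chi,\qquad|b\psi'(b)|\le\chi(b),\qquad|\psi''|\le1\qquad(\psi\in\mathcal F).
\]
Let $(\beta_k,\psi_k)$ run through $\{1,\alpha\}\times\mathcal F$, taking each value infinitely often. For $k\ge k_0$ set
\begin{gather*}
r_k=e^{-2^k},\qquad\ell_k=2^kk^3r_k,\qquad\delta_k=\ell_k^2/k^2=4^kk^4r_k^2,\\
U_k(z,b)=3\alpha(b)+\alpha(z/r_k)\chi(b)+\beta_k(z)\psi_k(b).
\end{gather*}
The last term of $U_k$ is needed only for part (i). Each $U_k$ is non-negative, even in $z$, and zero at $b=0$. Moreover
\begin{equation}\label{eq:U}
z\,\partial_zU_k\ge0,\qquad\partial_z^2U_k\le(2r_k^{-2}+2)\chi\le3r_k^{-2}\chi\le r_k^{-2}\,b\,\partial_bU_k .
\end{equation}
The functions $U_k$, $\partial_bU_k$, $\partial_b^2U_k$ and $r_k\partial_zU_k$ are bounded uniformly in $k$.

Let $H$ be the Hilbert space of pairs $x=(z,y)$, with $z\in\R$ and $y=(y_k)_{k\ge k_0}$ square summable. Define
\[
u(x)=\sum_{k\ge k_0}\delta_k\,U_k(z,y_k/\ell_k).
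\]
The series converges uniformly together with its gradient. Thus $u$ is $C^1$ and weakly sequentially continuous, and $|\partial_{y_k}u|\le C\ell_k/k^2$, $|\partial_{y_k}^2u|\le C/k^2$. Fix $k_0$ so large that
\begin{equation}\label{eq:small}
0\le u\le\tfrac1{10},\quad|\nabla u|\le1,\quad|\partial_{y_k}u|\le\frac{\ell_k}{50},\quad\sum_k\sup|\partial^2_{y_k}u|\le1,\quad\sum_k\frac{18}{k^2}<\frac14 .
\end{equation}

Let $\X=H\times(\R/2\pi\mathbb Z)$, with the length distance $\sfd$ of the metric $|\d x|^2+e^{2u(x)}\d\theta^2$. This distance is bi-Lipschitz to the product distance, so $\X$ is complete and separable. Under $\m$, let the coordinates be independent, with $\theta$ uniform, $z$ a standard Gaussian, and $y_k$ a centred Gaussian of variance $r_k^2$. Then $\m$ has full support and finite second moment.

\begin{prop}
$(\X,\sfd,\m)$ is an $\RCD(-1,\infty)$ space.
\end{prop}

\begin{proof}
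Let $P_n$ set $y_k=0$ for $k>n$, and put $\X_n=P_n(\X)$ and $\m_n=(P_n)_\#\m$. Since $u\circ P_n\le u$, the map $P_n$ does not increase lengths. Hence $\sfd$ restricts on $\X_n$ to its Riemannian distance. Also $\m_n\to\m$ in $W_2$. By the stability of the $\RCD(K,\infty)$ condition under Sturm's $\mathbb D$-convergence \cite[Section 6]{AGS2}, it suffices to treat the complete weighted manifolds $\X_n$.

Up to a constant, $\m_n=e^{-V-u}\mathrm{vol}$, with $V=z^2/2+\sum_{k\le n}y_k^2/(2r_k^2)$. By the formulas for warped products, the tensor $\mathrm{Ric}+\Hess(V+u)$ has no mixed components. With Euclidean derivatives on the right-hand sides, its horizontal part is
\[
-(D^2u+\d u\otimes\d u)+D^2(V+u)=D^2V-\d u\otimes\d u\ge0 .
\]
Its value on the unit vertical vector is
\[
-(\Delta u+|\nabla u|^2)+\nabla u\cdot\nabla(V+u)=-(\Delta u-\nabla V\cdot\nabla u).
\]
By \eqref{eq:U} and \eqref{eq:small},
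\[
\Delta u-\nabla V\cdot\nabla u=\sum_{k\le n}\Big[\delta_k\big(\partial_z^2U_k-r_k^{-2}b\,\partial_bU_k-z\,\partial_zU_k\big)+\partial^2_{y_k}u\Big]\le1 .
\]
The Bakry--\'Emery tensor is therefore at least $-1$.
\end{proof}

\subsection{Geodesics reach the mirror}

For a curve $x\in H^1([0,1];H)$ put $N(x)=\int_0^1e^{-2u(x_t)}\d t$. Let $\vartheta$ be the distance between $\theta_0$ and $\theta_1$ on the circle. Minimizing the energy first over the angular variable gives
\begin{equation}\label{eq:dist}
\frac12\sfd^2\big((x_0,\theta_0),(x_1,\theta_1)\big)=\min_{x:\,x_0\leadsto x_1}\Big\{\frac12\int_0^1|\dot x_t|^2\d t+\frac{\vartheta^2}{2N(x)}\Big\}.
\end{equation}
The minimum exists because $N$ is weakly sequentially continuous. Minimizers are $C^2$ and solve
\begin{equation}\label{eq:newton}
\ddot x_t=\omega_t\nabla u(x_t),\qquad\omega_t=\vartheta^2N(x)^{-2}e^{-2u(x_t)} .
\end{equation}
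Let $\zeta=r_{k_0}$, $\ell=(\ell_k)_k$, and
\[
A=\big\{0<z\le\zeta,\ \ |y_k|\le kr_k\text{ for all }k,\ \ \theta\in[1,2]\big\}.
\]
The Gaussian tails at level $k$ are summable, so $\m(A)>0$.

\begin{lem}\label{l:mirror}
Let $\ddot x_t=\omega_t\nabla u(x_t)$ with $\frac12\le\omega_t\le6$. Suppose that $x_0$ is the $H$-component of a point of $A$, that $|z(1)|=\zeta$, and that either $y(1)=\ell$ or $\dot y(1)=\ell$. Then $z(t)=0$ for some $t\in(0,1)$.
\end{lem}

\begin{proof}
We have $|\ddot y_k|\le\ell_k/8$ and $|y_k(0)|\le\ell_k/8$. Either terminal condition therefore gives $|y_k(t)-t\ell_k|\le\ell_k/4$. For $t\ge\frac12$ it follows that $y_k(t)/\ell_k\in[\frac14,\frac54]$, and $\chi\ge\frac1{20}$ on this interval.

Suppose that $z>0$ on $[0,1]$. Then $z$ is convex by \eqref{eq:U}, so $z\le\zeta=r_{k_0}$. Since $\alpha'(a)\ge a/2$ on $[0,1]$, keeping only the $k$-th term of $\partial_zu$ gives
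\[
\ddot z\ge\frac{\delta_k}{80\,r_k^2}\,z\ge\Big(\frac{2^kk^2}9\Big)^2z\qquad\text{whenever }t\ge\tfrac12\text{ and }z\le r_k .
\]
Put $\tau_k=18/k^2$. If $z\le r_k$ on $[t-\tau_k,t+\tau_k]\subset[\frac12,1]$, comparison with a hyperbolic cosine gives
\[
z(t)\le\frac{r_k}{\cosh(2^{k+1})}\le2r_k^3\le r_{k+1}.
\]
By induction, $z\le r_k$ on $[\frac12+\sum_{j<k}\tau_j,\,1-\sum_{j<k}\tau_j]$. All these intervals contain $\frac34$, so $z(\frac34)=0$, a contradiction.
\end{proof}

Let $R$ be the reflection $z\mapsto-z$. Reflecting a curve after a zero of $z$ changes neither its kinetic energy nor $N$.

\subsection{Proof of Theorem \ref{t:counter}}

\noindent\textbf{Part (ii).}
Let $o_\pm=(\pm\zeta,\ell,0)$. For a starting point in $A$ we have $\vartheta\in[1,2]$, so \eqref{eq:newton} holds with $\omega_t\in[e^{-1/5},4e^{2/5}]\subset[\frac12,6]$. By Lemma~\ref{l:mirror}, a minimizer in \eqref{eq:dist} ending at either point $o_\pm$ meets the mirror. Reflecting its final part gives a competitor ending at the other point. The two distances are thus equal.

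To prove \eqref{eq:mass}, let $L=\log(1/h)$ and choose $n$ with $4L\le2^n<8L$. For small $h$, the ball $B_h(o_\pm)$ contains the set defined by $|z\mp\zeta|\le h^2$, $|\theta|\le h^2$ and
\[
\ell_k-\min\{h^2,r_k\}\le y_k\le\ell_k\quad(k\le n),\qquad|y_k|\le\ell_k\quad(k>n).
\]
The condition with index $k\le n$ has probability at least $\frac13h^2e^{-4^kk^6}$. The conditions with $k>n$ jointly have probability bounded below. Hence
\[
\log\frac1{\m(B_h(o_\pm))}\le C(nL+4^nn^6)\le CL^2(\log L)^6 .
\]

\smallskip\noindent\textbf{Part (i).}
Let $Y=\{|z|=\zeta,\ \theta\in[1,3]\}$, and define $\Psi=\langle\ell,y\rangle+\theta$ on $Y$. Let $\Gamma\subset A\times Y$ be the Borel set of pairs $(q,q')$ for which $q'$ minimizes $\frac12\sfd^2(q,\cdot)-\Psi$ on $Y$.

Insert \eqref{eq:dist} and minimize over the final angle. For $q=(x_0,\theta_0)$, we find that $(q,q')\in\Gamma$ exactly when $q'=(x_1,\theta_0+N(x))$ for a minimizer $x$ of
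\begin{equation}\label{eq:free}
\frac12\int_0^1|\dot x_t|^2\d t-\frac12N(x)-\langle\ell,y(1)\rangle
\end{equation}
among curves starting at $x_0$ with $|z(1)|=\zeta$. Such minimizers exist by the direct method. They satisfy
\[
\ddot x_t=\omega_t\nabla u(x_t),\qquad\omega_t=e^{-2u(x_t)},\qquad\dot y(1)=\ell .
\]
By Lemma~\ref{l:mirror} and reflection,
\begin{equation}\label{eq:sym}
(q,q')\in\Gamma\quad\Longrightarrow\quad(q,Rq')\in\Gamma .
\end{equation}

We claim that $q'$ determines $q$ on $\Gamma$. Let $x$ be a corresponding minimizer. Taylor's formula gives $y_k(1)=y_k(0)+\ell_k-\int_0^1t\,\ddot y_k\,\d t$. Since $\delta_k/\ell_k=\ell_k/k^2$ and $k^2|y_k(0)|/\ell_k\le2^{-k}$,
\[
\frac{k^2}{\ell_k}\big(\ell_k-y_k(1)\big)=\int_0^1t\,\omega_t\,\partial_bU_k\big(z(t),y_k(t)/\ell_k\big)\,\d t+O(2^{-k}).
\]
Also $y_k(t)/\ell_k\to t$ uniformly, because $|\ddot y_k|\le C\ell_k/k^2$. Let $k\to\infty$ along the indices with $(\beta_k,\psi_k)=(\beta,\psi)$. By dominated convergence, the right-hand side tends to
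\[
\int_0^1t\,\omega_t\big(3\alpha'(t)+\mathbf 1_{\{z(t)\ne0\}}\chi'(t)\big)\d t+\int_0^1t\,\omega_t\,\beta(z(t))\,\psi'(t)\,\d t .
\]
Subtract the limit obtained for $\psi=0$. We see that $q'$ determines the last integral for every $(\beta,\psi)\in\{1,\alpha\}\times\mathcal F$. It therefore determines the continuous function $t\,\omega_t\beta(z(t))$ up to an additive constant, and the constant is fixed by the value $0$ at $t=0$.

Taking $\beta=1$ and $\beta=\alpha$, we recover $\omega_t$ and $|z(t)|$ for all $t$. In particular we recover $z(0)>0$. Each $y_k$ solves
\[
\ddot y_k=\omega_t\,\frac{\delta_k}{\ell_k}\,\partial_bU_k\big(|z(t)|,y_k/\ell_k\big),
\]
which is a Lipschitz equation with known terminal position and velocity. So $y_k(0)$ is determined. Finally, $\theta_0$ is determined because $N(x)=\int_0^1\omega_t\,\d t$. This proves the claim.

By measurable selection there is a $\mu$-measurable map $F$ with $(q,F(q))\in\Gamma$ for all $q\in A$. Set
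\[
\pi=\tfrac12(\mathrm{id},F)_\#\mu+\tfrac12(\mathrm{id},R\circ F)_\#\mu ,
\]
and let $\nu$ be its second marginal. It has bounded support, since $|y_k(1)|\le2\ell_k$. By \eqref{eq:sym}, $\pi$ is concentrated on $\Gamma$.

Let $v(q)=\min_Y\{\frac12\sfd^2(q,\cdot)-\Psi\}$. On $A\times Y$ we have $\frac12\sfd^2(q,q')\ge v(q)+\Psi(q')$, with equality exactly on $\Gamma$. Hence $\pi$ is optimal, and every optimal coupling of $\mu$ and $\nu$ is concentrated on $\Gamma$. By the claim, a measure on $\Gamma$ is determined by its second marginal. So $\pi$ is the only optimal coupling. It is not induced by a map, because $F\neq R\circ F$ everywhere. \qed

\section{Examples}\label{s:ex}

We give two situations in which the Osgood condition is easy to check.

\subsection{Spaces of finite local dimension}

\paragraph{Setting.}
Let $\X$ be an $\RCD(K,\infty)$ space such that
\begin{equation}\label{eq:locdim}
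\limsup_{h\downarrow0}\frac{\log\m(B_h(x))}{\log h}<\infty\qquad\text{for every }x\in\X .
\end{equation}
No uniformity in $x$ is required. Every locally doubling measure has this property.

\paragraph{Applicability.}
The Borel sets $Y_k=\{x:\m(B_h(x))\ge h^k\text{ for all }h\le1/k\}$ increase to $\X$. By Lemma~\ref{l:profile}(ii), measures concentrated on $Y_k$ have profile $O(\log(1/h))$. Thus Theorem~\ref{t:brenier} holds for every target, and by Theorem~\ref{t:nonbr} the space is non-branching. For a given target $\nu$, it is enough that \eqref{eq:locdim} hold $\nu$-almost everywhere.

\paragraph{Related literature.}
For $\RCD(K,N)$ spaces these conclusions are the theorems of \cite{GRS} and \cite{Deng}. The proof above uses no dimensional curvature inequality, no measure contraction property and no Hessian estimate. It does not give the H\"older continuity of tangent cones that is also proved in \cite{Deng}.

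\subsection{Targets of finite energy}

\paragraph{Setting.}
Let $\X$ be any $\RCD(K,\infty)$ space. Let $\nu\in\Pt$ satisfy $|\int f\,\d\nu|\le C\|f\|_{W^{1,2}}$ for all bounded Lipschitz $f\in W^{1,2}$. Such measures may be singular with respect to $\m$. For example, on a product $\X'\times\R$ one can take $\nu'\otimes\delta_0$, where $\nu'$ has bounded density.

\paragraph{Applicability.}
Let $\Fl_s\nu=\rho_s\m$, with $s\le1$. The heat semigroup maps bounded functions to Lipschitz ones \cite{AGS2,AGMR}, and maps $L^2$ to $W^{1,2}$ with norm at most $C/\sqrt s$. By duality, $\|\rho_s\|_2\le C/\sqrt s$. Jensen's inequality gives
\[
\int\rho_s\log^+\!\rho_s\,\d\m\le\log\big(1+\|\rho_s\|_2^2\big)\le C\log(2/s).
\]
The energy dissipation identity then gives $W_2^2(\Fl_s\nu,\Fl_{2s}\nu)\le Cs\log(2/s)$. Summing over dyadic scales, $W_2(\Fl_s\nu,\nu)\le Cs^{1/3}$. Hence $\E_\nu(h)=O(\log(1/h))$, and Theorem~\ref{t:brenier} applies.

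\paragraph{Related literature.}
When $\nu$ is singular and $\X$ has no dimension bound, neither \cite{RS} nor \cite{GRS} applies. Theorem~\ref{t:counter} shows that some restriction on $\nu$ is then necessary.

\end{document}
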